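# A short computer-free proof of the Bondarenko–Prymak–Radchenko spherical covering bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w_n$ be the least size of an origin-symmetric subset of $\mathbb S^{n-1}$ with covering radius at most $\arccos\sqrt{(n-1)/(2n)}$. Bondarenko, Prymak and Radchenko bounded $w_n$ for $5\le n\le15$ by enumerating the vertices of eleven polytopes on a computer. We prove all eleven bounds by hand and improve five of them. The main tool is summation by parts.

## 1. Introduction

Bezdek and Kiss [1, Lemma 3.1] showed that a convex body of constant width in $\mathbb R^n$ can be X-rayed along $w_n/2$ lines, and hence illuminated by $w_n$ directions. They proved $w_4\le12$, $w_5\le32$ and $w_6\le64$. Schramm's estimate [4] gives the X-ray and illumination conjectures for such bodies when $n\ge16$.

Bondarenko, Prymak and Radchenko [2, Theorem 1] settled the remaining dimensions by proving the bounds in the last row of the table below. Their proof computes the vertices of a polar polytope in each dimension, in exact arithmetic for $n\le10$ and in floating point for $11\le n\le15$. I know of no other proof of these bounds and of no improvement on them.

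**Theorem.** *For $5\le n\le15$ we have $w_n\le N_n$, where $N_n$ is as follows.*

| $n$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $N_n$ | 30 | 44 | **102** | 240 | **400** | 692 | **1484** | 3832 | **6410** | 11132 | **16302** |
| [2] | 30 | 44 | 112 | 240 | 470 | 692 | 2024 | 3832 | 7074 | 11132 | 16442 |

**What is new.** The proof needs no computer, no enumeration of vertices or faces, and no external theorem. One argument handles $n=6$ and $8\le n\le15$, and dimensions 5 and 7 take a few lines each. The five bounds in bold are stronger than those of [2].

**What is borrowed.** The configurations for $n=5$ and for even $n$, and the set $D$ below, come from [2]. The lemma in Section 2 is a case of the classical summation-by-parts argument for majorization; see [3]. The sets $T_j$ use the standard pigeonhole construction of Turán systems.

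## 2. Two elementary facts

We write $|\cdot|$ for the Euclidean norm. For a finite set $A=-A$ of nonzero vectors in $\mathbb R^n$, put
$$P(A)=\{y\in\mathbb R^n:\ \langle a,y\rangle\le|a|\text{ for all }a\in A\}.$$
To prove $w_n\le\#A$ it suffices to show that
$$|y|^2\le\frac{2n}{n-1}\qquad\text{for all }y\in P(A).\tag{$*$}$$
Indeed, suppose that the caps of the required radius centred at the points $a/|a|$ miss a unit vector $u$. Then there is a number $0<c<\sqrt{(n-1)/(2n)}$ with $\langle a,u\rangle\le c|a|$ for all $a\in A$. The point $u/c$ lies in $P(A)$ and violates $(*)$.

Given $y$, let $x_1\ge\dots\ge x_n\ge0$ be the absolute values of its coordinates in decreasing order. Put $x_{n+1}=0$ and $S_j=x_1+\dots+x_j$. The averages $S_j/j$ are nonincreasing, and summation by parts gives
$$|y|^2=\sum_{j=1}^n(x_j-x_{j+1})S_j.\tag{1}$$

**Lemma.** *Let $1\le k\le p\le n$ and $V(j)=\alpha\min(j,k)+\beta\min(j,p)$. If $S_j\le V(j)$ for all $1\le j\le n$, then $|y|^2\le\alpha S_k+\beta S_p$.*

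*Proof.* Replace $S_j$ by $V(j)$ in (1), and use $\sum_j(x_j-x_{j+1})\min(j,r)=S_r$. ∎

## 3. Dimensions 6 and 8 to 15

### The configurations

We use four kinds of origin-symmetric sets.

- $E_j$ consists of the $2^j\binom nj$ vectors in $\{0,\pm1\}^n$ with exactly $j$ nonzero entries.
- $T_j$ consists of the vectors of $E_j$ supported either in $\{1,\dots,\lfloor n/2\rfloor\}$ or in its complement.
- $H$ consists of the $2^{n-1}$ vectors in $\{\pm1\}^n$ whose first $d=2\lfloor n/2\rfloor$ entries have product $1$.
- $D$ consists of the vectors in $\{\pm1\}^{15}$ whose number of minus signs is $1$, $14$ or a multiple of $3$. It has $2(1+15+455+5005)=10952$ elements.

The set $A$ and two parameters $k,p$ are given in the next table. In every row $p\ge2k+2$, and $p=d-2$ when $n\le14$.

| $n$ | $A$ | $\#A$ | $k$ | $p$ |
|---|---|---|---|---|
| 6 | $E_1\cup H$ | $12+32=44$ | 1 | 4 |
| 8 | $E_2\cup H$ | $112+128=240$ | 2 | 6 |
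| 9 | $E_2\cup H$ | $144+256=400$ | 2 | 6 |
| 10 | $E_2\cup H$ | $180+512=692$ | 2 | 8 |
| 11 | $E_2\cup T_3\cup H$ | $220+240+1024=1484$ | 2 | 8 |
| 12 | $E_1\cup E_3\cup H$ | $24+1760+2048=3832$ | 3 | 10 |
| 13 | $E_1\cup E_3\cup H$ | $26+2288+4096=6410$ | 3 | 10 |
| 14 | $E_1\cup E_3\cup H$ | $28+2912+8192=11132$ | 3 | 12 |
| 15 | $E_1\cup E_3\cup T_4\cup D$ | $30+3640+1680+10952=16302$ | 3 | 11 |

Fix $y\in P(A)$. Let $\varepsilon\in\{\pm1\}^n$ be its sign vector, with zeros counted as positive, so that $\langle\varepsilon,y\rangle=S_n$. The words "largest" and "smallest" refer to absolute values.

### Step 1. Bounds on the partial sums

We claim that
$$S_k\le\sqrt k,\qquad S_p\le\sqrt n,\qquad S_{2k+1}\le\sqrt{4k+2}.\tag{2}$$
The first inequality holds because $E_k\subset A$.

*The second inequality for $n\le14$.* If $\varepsilon\notin H$, change its sign at the smallest of the first $d$ coordinates of $y$. That coordinate has absolute value at most $x_d$, and the new sign vector lies in $H$. So in either case $S_n-2x_d\le\sqrt n$. Since $p=d-2$, we have $S_p\le S_n-2x_d\le\sqrt n$. Since $x_d\le S_p/p$, we also obtain
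$$S_n\le(1+2/p)\sqrt n\qquad(n\le14).\tag{3}$$

*The second inequality for $n=15$.* Keep the signs of the thirteen largest coordinates, and choose the other two signs so that the number of minus signs is a multiple of $3$. This gives a vector of $D$, so
$$\sqrt{15}\ge S_{13}-x_{14}-x_{15}\ge S_{11}.$$
We will also need
$$S_{15}\le\sqrt{15}+2x_3\qquad(n=15).\tag{4}$$
This is clear if $\varepsilon\in D$. Otherwise one of the two signs occurs in $\varepsilon$ exactly $4$, $7$, $10$ or $13$ times. Change it at the smallest coordinate carrying it. That coordinate has absolute value at most $x_4\le x_3$, and the new sign vector lies in $D$. This proves (4).

*The third inequality.* If $n\ne11,15$, then $n\le4k+2$, so $S_{2k+1}\le S_p\le\sqrt{4k+2}$. If $n=11$ or $15$, then $T_{k+1}\subset A$. Among the $2k+1$ largest coordinates, some $k+1$ lie in the same half of the index set, and their absolute values sum to at most $\sqrt{k+1}$. Hence
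$$S_{2k+1}\le\sqrt{k+1}+\sqrt k\le\sqrt{4k+2}.$$

### Step 2. The choice of $V$

Put $B=(1+2/p)\sqrt n$ for $n\le14$, and $B=\sqrt{15}+0.6$ for $n=15$. Define $V$ as in the Lemma, with $\alpha$ and $\beta$ from the following table.

| $n$ | $\alpha$ | $\beta$ | $V(2k)$ | $V(2k+1)$ | $V(2k+2)$ | $V(p)\ge$ | $B\le$ | $\alpha\sqrt k+\beta\sqrt n\le$ |
|---|---|---|---|---|---|---|---|---|
| 6 | 0.25 | 0.875 | 2 | 2.875 | 3.75 | 3.75 | 3.675 | $2.394<12/5$ |
| 8, 9 | 0.56 | 0.48 | 3.04 | 3.52 | 4 | 4 | 4 | $2.233<9/4$ |
| 10, 11 | 0.80 | 0.32 | 2.88 | 3.20 | 3.52 | 4.16 | 4.15 | $2.195<11/5$ |
| 12, 13 | 0.81 | 0.19 | 3.57 | 3.76 | 3.95 | 4.33 | 4.328 | $2.140<15/7$ |
| 14, 15 | 0.81 | 0.19 | 3.57 | 3.76 | 3.95 | 4.52 | 4.473 | $2.140<15/7$ |

The last two columns use $\sqrt2<1.415$, $\sqrt3<1.733$, $\sqrt6<2.45$, $\sqrt{11}<3.32$, $\sqrt{13}<3.606$, $\sqrt{14}<3.75$ and $\sqrt{15}<3.873$. The table shows that
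$$V(2k)\ge2\sqrt k,\quad V(2k+1)\ge\sqrt{4k+2},\quad V(2k+2)\ge\sqrt n,\quad V(p)\ge B,\tag{5}$$
and that $\alpha\sqrt k+\beta\sqrt n<2n/(n-1)$.

### Step 3. The main case

Suppose that
$$x_1\le\alpha+\beta\qquad\text{and}\qquad S_n\le B.\tag{6}$$
Then (2) and (5) give $S_j\le V(j)$ for every $j$:

- For $j\le k$, we have $S_j\le jx_1\le V(j)$.
- For $k<j\le2k$, we have $S_j/j\le S_k/k\le1/\sqrt k\le V(2k)/(2k)\le V(j)/j$.
- For $j=2k+1$, we have $S_j\le\sqrt{4k+2}\le V(j)$.
- For $2k+2\le j\le p$, we have $S_j\le\sqrt n\le V(j)$.
- For $j>p$, we have $S_j\le B\le V(j)$.

By the Lemma and (2),
$$|y|^2\le\alpha\sqrt k+\beta\sqrt n<\frac{2n}{n-1}.$$

### Step 4. The two ways in which (6) can fail

**(a) $x_1>\alpha+\beta$.** Since $\alpha+\beta\ge1$, this is impossible when $E_1\subset A$. So $8\le n\le11$ and $x_1+x_2\le\sqrt2$, whence
$$|y|^2\le x_1^2+(n-1)(\sqrt2-x_1)^2.$$
The right side is convex in $x_1\in[\alpha+\beta,\sqrt2]$ and equals $2$ at the right endpoint. At the left endpoint it is at most
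$$1.04^2+8\cdot0.375^2<9/4\quad(n=8,9),\qquad 1.12^2+10\cdot0.3^2<11/5\quad(n=10,11).$$
So $|y|^2<2n/(n-1)$.

**(b) $S_n>B$.** By (3), this forces $n=15$. Write $L=\sqrt{15}$, $t=x_3$ and $m=x_{11}$. Since $L+0.6<S_{15}\le L+4m$, we have $m>0.15$.

The product $(x_i-t)(x_i-m)$ is nonpositive for $3\le i\le11$. For $i=1,2$ it is at most $(x_i-t)(1-m)$, because $x_1\le1$. Summing over $i\le11$ and using (2), we get
$$\sum_{i\le11}x_i(x_i-m)\le(1-m)(\sqrt3-3t)+t(L-11m).$$
The terms $x_i(x_i-m)$ with $i>11$ are nonpositive, so the left side is at least $|y|^2-mS_{15}$. By (4),
$$\begin{aligned}|y|^2&\le(1-m)(\sqrt3-3t)+t(L-11m)+m(L+2t)\\&=\sqrt3+(L-\sqrt3)m+(L-3-6m)t.\end{aligned}$$
Here $L-3-6m<0$ and $t\ge m$, so we may replace $t$ by $m$. Since $2L-3-\sqrt3<3.1$, this gives
$$|y|^2\le\sqrt3+3.1m-6m^2\le\sqrt3+\frac{3.1^2}{24}<\frac{15}7.$$

This proves $(*)$ for $n=6$ and $8\le n\le15$.

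## 4. Dimension 5

Let $A$ consist of the $20$ vectors $\pm(e_i+e_j)$, $i<j$, and the $10$ vectors $\pm(3e_i-\mathbf 1)$, where $\mathbf 1=(1,1,1,1,1)$. (Table 1 in the arXiv version of [2] also lists the orbit of $(2,-2,0,0,0)$. That orbit is not needed, and the count of $30$ given there corresponds to omitting it.)

Let $y\in P(A)$, $z=\sqrt2\,y$ and $\sigma=\sum z_i$. Then
$$|z_i+z_j|\le2\quad(i\ne j),\qquad|3z_i-\sigma|\le4,$$
and we must show $|z|^2\le5$. Put $a=\max(0,\max_i z_i-1)$ and $b=\max(0,-\min_i z_i-1)$.

If $a>0$, then one coordinate equals $1+a$, the others are at most $1-a$, and $\sigma\ge3a-1$. If $b>0$, then one coordinate equals $-1-b$, the others are at least $b-1$, and $-\sigma\ge3b-1$. So in all cases
$$(a-b)\sigma\ge3a^2+3b^2-a-b,\tag{7}$$
and every coordinate other than these at most two exceptional ones lies in $[b-1,1-a]$.

The quadratic $q(s)=(s-1+a)(s+1-b)$ is nonpositive on that interval. Moreover $q(1+a)=2a(2+a-b)$ and $q(-1-b)=2b(2+b-a)$, and these vanish when $a=0$ and $b=0$, respectively. Therefore
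$$|z|^2+(a-b)\sigma-5(1-a)(1-b)=\sum_iq(z_i)\le4(a+b)+2(a-b)^2.$$
Together with (7), this gives $|z|^2\le5-(a^2-ab+b^2)\le5$.

## 5. Dimension 7

Let $A$ consist of the $64$ vectors $(\pm1,\dots,\pm1,0)$, the $14$ vectors $\pm e_i$, and the $24$ vectors $\pm\sqrt2\,e_i\pm e_7$ with $i\le6$. Thus $\#A=102$.

Write $y\in P(A)$ as $(u,y_7)$ with $u\in\mathbb R^6$, and put $M=\|u\|_\infty$ and $h=|y_7|$. Then
$$\|u\|_1\le\sqrt6,\qquad M\le1,\qquad h\le1,\qquad\sqrt2\,M+h\le\sqrt3,$$
and we must show $|y|^2\le7/3$.

*Suppose $M\le\sqrt{2/3}$.* We have $|y|^2\le\sqrt6\,M+h^2$, which is at most $2+1/3$ if $h\le1/\sqrt3$. If $1/\sqrt3<h\le1$, it is at most
$$3-\sqrt3\,h+h^2=\frac73+\Big(h-\frac1{\sqrt3}\Big)\Big(h-\frac2{\sqrt3}\Big)\le\frac73.$$

*Suppose $\sqrt{2/3}\le M\le1$.* Put $r=\sqrt6-2M$, so that $h\le r/\sqrt2$. Apply (1) to $u$, for which $S_1\le M$, $S_2\le2M$ and $S_j\le\sqrt6$ for all $j$. With the Cauchy–Schwarz inequality this gives
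$$|u|^2\le Mx_1+Mx_2+rx_3\le|u|\sqrt{2M^2+r^2}.$$
Hence $|y|^2\le2M^2+\frac32(\sqrt6-2M)^2$. This bound is convex in $M$. It equals $7/3$ at $M=\sqrt{2/3}$, and at $M=1$ it is less than $2+\frac32\cdot0.45^2<7/3$.

Thus $(*)$ holds in all eleven dimensions, and the Theorem is proved. ∎

## References

1. K. Bezdek and Gy. Kiss, *On the X-ray number of almost smooth convex bodies and of convex bodies of constant width*, Canad. Math. Bull. **52** (2009), 342–348; arXiv:0903.4830.
2. A. Bondarenko, A. Prymak and D. Radchenko, *Spherical coverings and X-raying convex bodies of constant width*, Canad. Math. Bull. **65** (2022); arXiv:2011.06398.
3. A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed., Springer, 2011.
4. O. Schramm, *Illuminating sets of constant width*, Mathematika **35** (1988), 180–189.
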